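# A vanishing fermion self-energy in QED and Yang–Mills theory in logarithmic covariant gauges

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear covariant gauge of a massless gauge theory is generalized to gauge functions which are, at each order in the coupling, polynomials in the logarithm of the momentum. These gauges are shown to be multiplicatively renormalizable. Exactly one of them makes the fermion self-energy vanish to all orders, so that $Z_2=1$. This holds in unquenched QED and for every compact simple gauge group. Other members of the class give a free ghost propagator, a free gluon propagator, or the identity $Z_1=Z_2$ in QCD. A momentum independent gauge parameter is shown to cancel the self-energy in quenched QED and in none of the other theories.

## 1 Introduction

The off-shell Green's functions of a gauge theory depend on the gauge fixing, and so do their divergences. It is therefore natural to ask how much of the wave-function renormalization of a fermion can be attributed to the choice of gauge.

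Johnson and Zumino [1] argued that the constant $Z_2$ of quantum electrodynamics (QED) can be made finite by a gauge transformation. In quenched QED this is achieved by a gauge parameter which is a power series in the coupling [2–4]. Kißler [5] analysed such series in the Hopf algebra of Feynman graphs [6]. He found that they fail as soon as fermion loops are present, because a quadratic logarithm survives at three loops, and concluded that a finite gauge of this kind exists only in the quenched theory.

Momentum dependent gauge parameters are familiar from truncated Dyson–Schwinger equations. Georgi, Simmons and Cohen [7], Kugo and Mitchard [8] and Kondo [9] used them to remove the wave-function renormalization for a bare or modelled vertex. Their formal BRST invariance is noted in [10], and Shirkov [11] used a non-local gauge term to stop the running of the gauge parameter. In QED, the Landau–Khalatnikov–Fradkin transformation [12,13] gives the exact dependence on any gauge function. A gauge function which cancels the self-energy can thus be read off formally from the Landau gauge propagator, and this observation is implicit in [1]. The non-abelian versions of the transformation [14] have no comparable closed form. To our knowledge, no renormalizable gauge has been constructed which cancels the quark self-energy beyond a truncation.

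This article provides such a gauge. It introduces a class of *logarithmic gauges* and proves the following statements to all orders of perturbation theory. The gauge group is $U(1)$ or compact and simple, and there are any number of massless Dirac fermions in a non-trivial irreducible representation.

- **(A)** Logarithmic gauges are multiplicatively renormalizable with momentum independent constants and the usual beta function.
- **(B)** There is exactly one logarithmic gauge in which the bare fermion propagator is the free propagator.
- **(C)** In the non-abelian case the same holds for the ghost propagator and for the transversal gluon propagator. There is also a logarithmic gauge with $Z_1=Z_2$.
- **(D)** A momentum independent gauge cancels the renormalized fermion self-energy if and only if the theory is quenched QED.

Statement (B) removes the obstruction found in [5]. Statement (D) extends that obstruction to all simple groups and shows that the momentum dependence cannot be avoided.

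Section 2 defines the class of gauges, and section 3 proves (A). Section 4 proves (B) and (C) and gives the gauge function which cancels the self-energy through three loops. Section 5 proves (D).

## 2 The class of logarithmic covariant gauges

We work in Euclidean space of dimension $D=4-2\varepsilon$. In terms of bare fields, the Lagrangian is

$$
\mathcal L=\tfrac14F_{\mu\nu}F_{\mu\nu}+\bar\psi\gamma_\mu D_\mu\psi+i\,b\,\partial_\mu A_\mu+\tfrac12\,b\,\xi_0(-\partial^2)\,b+\bar c\,\partial_\mu D_\mu c . \tag{1}
$$

The Casimir invariants are $C_F$ and $C_A$, and we abbreviate $N=T_Fn_f$. QED corresponds to $C_F=T_F=1$ and $C_A=0$, and a quenched theory to $n_f=0$.

The auxiliary field $b$ is BRST invariant, so (1) is BRST invariant for any function $\xi_0$. This function enters the Feynman rules only through the gauge field propagator

$$
P_{\mu\nu}(k)=\frac1{k^2}\Big(\delta_{\mu\nu}-\frac{k_\mu k_\nu}{k^2}\Big)+\xi_0(k^2)\,\frac{k_\mu k_\nu}{k^4}. \tag{2}
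$$

The bare coupling is $a_0=g_0^2e^{-\gamma_E\varepsilon}/(4\pi)^{2-\varepsilon}$. Renormalized quantities carry no subscript and are defined by

$$
\begin{gathered}
a_0=\mu^{2\varepsilon}Z_a\,a,\qquad A_0=Z_3^{1/2}A,\qquad b_0=Z_3^{-1/2}b,\qquad \xi_0(k^2)=Z_3\,\xi(k^2),\\
\psi_0=Z_2^{1/2}\psi,\qquad \bar c_0c_0=\tilde Z_3\,\bar cc .
\end{gathered} \tag{3}
$$

The full bare fermion, ghost and transversal gauge field propagators equal the free ones times dressing functions $F_0$, $J_0$ and $d_0$. Their renormalized versions are $F=F_0/Z_2$, $J=J_0/\tilde Z_3$ and $d=d_0/Z_3$. The fermion self-energy is $\Sigma=1-1/F$.

Momentum dependence is expressed through the variables

$$
L=\ln\frac{k^2}{\mu^2},\qquad x=e^{-\varepsilon L},\qquad \ell=\frac{1-x}{\varepsilon}.
$$

They satisfy $\partial_L=x\,\partial_\ell$, and $\ell\to L$ as $\varepsilon\to0$.

Let $\mathcal O$ be the ring of functions of $\varepsilon$ which are holomorphic at $0$, and let $\mathcal K=\mathcal O[1/\varepsilon]$. We use the two rings

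$$
\mathcal R=\mathcal O[\ell]\quad\subset\quad\mathcal M=\mathcal K[\ell]=\mathcal K[x].
$$

An element of $\mathcal M$ lies in $\mathcal R$ exactly when it has a finite limit $\varepsilon\to0$ for all $L$. Indeed, the coefficient of its highest pole is a non-zero polynomial in $L$. Note that $\partial_\ell$ preserves $\mathcal R$.

A **logarithmic gauge** is a formal series

$$
\xi(k^2)=\sum_{n\ge0}a^n\,\xi^{(n)},\qquad \xi^{(n)}\in\mathcal R, \tag{4}
$$

in which $\xi^{(0)}$ is independent of $k$. The gauge is called **constant** if all $\xi^{(n)}$ are independent of $k$. The constant gauges are the generalized linear covariant gauges of [5].

By dimensional analysis, a two-point graph with $h$ loops, whose edges carry factors $x^{j_e}$, is proportional to $x^{h+\sum j_e}$ at the external momentum. Hence the coefficients of $F_0-1$, $J_0-1$ and $d_0-1$ in powers of $a$ lie in $x\mathcal M$.

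## 3 Renormalization in logarithmic gauges

The gauge fixing term in (1) is non-local, so the locality of the counterterms needs a proof. We reduce it to the corresponding theorem for ordinary Feynman graphs. The reduction uses bubble chains, which are a standard way of generating logarithms on a propagator.

### 3.1 Diagrammatic representation of the gauge function

With the normalization of a loop used for $a_0$, the massless scalar one-loop bubble is

$$
I=\frac{\varrho\,x}{\varepsilon},\qquad \varrho=e^{\gamma_E\varepsilon}\frac{\Gamma(1+\varepsilon)\Gamma(1-\varepsilon)^2}{\Gamma(2-2\varepsilon)}=1+2\varepsilon+\dots
$$

Its minimally subtracted value is

$$
B=I-\frac1\varepsilon=\frac{\varrho-1}{\varepsilon}-\varrho\,\ell .
$$

Therefore $\mathcal R=\mathcal O[B]$. We write $\xi=\sum_m t_mB^m$ and, for the moment, treat the $t_m$ as finitely many independent parameters.

Following [5], each gauge field edge is labelled by the part of the propagator which it carries. The label $\parallel_m$ stands for $t_mB^mk_\mu k_\nu/k^4$. The factor $B^m$ does not change the degree of divergence.

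Let $\phi$ denote the Feynman rules and $\mathcal T$ the pole part in $\varepsilon$. The counterterm $C$ and the renormalized amplitude $\phi_R$ of a one-particle irreducible (1PI) graph $G$ are defined by the usual recursion [6]

$$
\bar\phi(G)=\phi(G)+\sum_\gamma C(\gamma)\,\phi(G/\gamma),\qquad C(G)=-\mathcal T\bar\phi(G),\qquad \phi_R(G)=\bar\phi(G)+C(G). \tag{5}
$$

The sum runs over non-empty products of disjoint divergent proper 1PI subgraphs. We set $C(G)=0$ if $G$ is superficially convergent.

We use the following theorem of Breitenlohner and Maison [15].

> Consider a graph with ordinary massless propagators, fields of positive dimension and vertices of dimension four. Then $C(G)$ is a polynomial in the external momenta, whose degree is the superficial degree of divergence. Moreover, $\phi_R(G)$ is holomorphic at $\varepsilon=0$ for non-exceptional Euclidean momenta.

Given a labelled graph $G$, we form an ordinary graph $\hat G$. Each edge $\parallel_m$ with $m\ge1$ is replaced by a line $k_\mu/k^2$, followed by a chain of $m$ scalar bubbles joined at four-valent vertices, followed by a line $k_\nu/k^2$.

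The two end lines connect the gauge field to a field of dimension two, and the scalars have dimension one. All new vertices therefore have dimension four, and the theorem applies to $\hat G$. We now show by induction on the number of edges that

$$
\bar\phi(\hat G)=\bar\phi(G),\qquad C(\hat G)=C(G),\qquad \phi_R(\hat G)=\phi_R(G). \tag{6}
$$

Suppose that a 1PI subgraph of $\hat G$ contains one end line of a chain. It must then contain the other end line and at least one line of each bubble of that chain, since otherwise the end line would be a bridge. Consequently there are only three kinds of 1PI subgraphs:

1. runs of consecutive bubbles inside one chain;
2. graphs $\hat\gamma$, where $\gamma$ is a 1PI subgraph of $G$;
3. graphs obtained from some $\hat\gamma$ by omitting one line from one or more bubbles.

When a subgraph of the third kind is contracted, each omitted line becomes a massless self-loop with a polynomial numerator. This integral is scaleless and vanishes. Such subgraphs therefore do not contribute to (5).

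A run of $r$ bubbles has the counterterm $(-1/\varepsilon)^r$. Consider a chain which is not contained in a contracted subgraph of the second kind. Sets of disjoint runs in this chain correspond to subsets of its bubbles. The sum over them turns $I^m$ into $(I-1/\varepsilon)^m=B^m$, which is the Feynman rule of the edge $\parallel_m$.

What remains is the sum over subgraphs of the second kind. The graphs $\hat\gamma$ and $\gamma$ have the same degree of divergence, and $C(\hat\gamma)=C(\gamma)$ by induction. This sum is therefore the one in (5) for $G$, which proves (6).

Thus every labelled graph has a polynomial counterterm and a finite renormalized amplitude.

### 3.2 Slavnov–Taylor identities and renormalization constants

Add to (1) the usual sources of the non-linear BRST variations. With ghosts of dimension one, their vertices have dimension four, so section 3.1 applies to them.

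Suppose that the counterterms through $h-1$ loops are generated by the rescalings (3), together with the corresponding rescalings of the sources. By section 3.1, the pole part of the effective action at $h$ loops is then an integrated local polynomial of dimension four and ghost number zero. It does not depend on $b$, because $b$ occurs at no vertex.

The rescaled action is BRST invariant and satisfies the antighost equation. Dimensional regularization preserves both properties. Hence the pole part obeys the antighost equation and the linearized Slavnov–Taylor identity.

The linearized identity involves derivatives of the classical action with respect to $A$, $c$, $\psi$, $\bar\psi$ and their sources, and the term $b\,\delta/\delta\bar c$. None of these contains $\xi$. The constraints on the pole part are therefore the same as in a constant gauge. Their general solution compatible with the global symmetries is known [16]: it is an infinitesimal change of $Z_a$, $Z_3$, $\tilde Z_3$ and $Z_2$. In the abelian case the ghosts decouple and $Z_aZ_3=1$.

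This completes the induction on $h$. Note that the term $b\,\xi\,b$ needs no counterterm, in agreement with (3). For $t_1=t_2=\dots=0$, the scheme is the ordinary $\overline{\rm MS}$ scheme.

### 3.3 Gauge independence of the coupling renormalization

It remains to show that $Z_a$ does not depend on the $t_m$. Its coefficients are polynomials in $n_f$, so we may assume $n_f\ge2$.

Couple an external abelian field $V$ to a vector current with a traceless flavour generator. The preceding arguments still apply, and the Ward identity of this current allows only one new counterterm, $(\partial_\mu V_\nu-\partial_\nu V_\mu)^2$. This counterterm drops out of the Adler function, which is the logarithmic derivative of the polarization function of $V$.

At $L=0$, the normalized Adler function is therefore a series in $a$ with coefficients in $\mathcal O$. At $\varepsilon=0$ it starts with $1+3C_Fa$, so the series can be solved for $a$.

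As a function of $a_0$, the Adler function is independent of $\xi_0$, since a change of $\xi_0$ changes (1) by a BRST variation. At fixed $a_0$, the minimal coupling $a$ of our gauge and the minimal coupling $a'$ of the Landau gauge are thus related by

$$
a'=a+\sum_{h\ge1}\rho_h\,a^{h+1},\qquad \rho_h\in\mathcal O .
$$

At the first order at which the two constants $Z_a$ differ, their difference equals $\rho_h$. The difference is a pure pole, so it vanishes. Hence $Z_a$ is the usual $\overline{\rm MS}$ constant.

At each loop order, the renormalized Green's functions are polynomials in the $t_m$ with coefficients holomorphic at $\varepsilon=0$. We may therefore substitute series in $a$ with coefficients in $\mathcal O$ for the $t_m$. This covers all gauges (4) and proves statement (A).

> **Result A.** In every logarithmic gauge, the Green's functions are made finite by momentum independent constants (3), and $Z_a$ is the usual $\overline{\rm MS}$ constant. At $\varepsilon=0$, they depend only on the gauge function at $\varepsilon=0$.

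In particular, the coefficients of $F$, $J$ and $d$ lie in $\mathcal R$.

## 4 Cancellation of the fermion self-energy

### 4.1 The one-loop kernel

Let two gauge functions differ by $a^n\chi+O(a^{n+1})$. Their constants $Z_3$ agree through order $a^n$, so their bare gauge functions also differ by $a^n\chi+O(a^{n+1})$. To lowest order, this difference enters $F_0$ only through the one-loop graph:

$$
\Delta F_0=a^{n+1}K\chi+O(a^{n+2}). \tag{7}
$$

Here $K:\mathcal M\to x\mathcal M$ is a $\mathcal K$-linear map, which we now compute.

Let $S(p)=(i\gamma\cdot p)^{-1}$. At both ends of the longitudinal edge we use $i\gamma\cdot k=S^{-1}(p)-S^{-1}(p-k)$. Up to scaleless integrals, the correction to the propagator becomes

$$
g_0^2\,C_F\int\frac{d^Dk}{(2\pi)^D}\,\frac{\chi(k^2)}{k^4}\,S(p-k).
$$

For $\chi=(k^2/\mu^2)^{-z}$ this is a standard massless one-loop integral. Setting $z=j\varepsilon$ gives

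$$
Kx^j=-\frac{u(\varepsilon,j\varepsilon)}{(j+1)\,\varepsilon}\,x^{j+1},\qquad
u(\varepsilon,z)=C_F\,e^{\gamma_E\varepsilon}\,\frac{\Gamma(1-\varepsilon-z)\,\Gamma(1+\varepsilon+z)\,\Gamma(2-\varepsilon)}{\Gamma(2+z)\,\Gamma(2-2\varepsilon-z)} . \tag{8}
$$

The function $u$ is holomorphic near the origin, and

$$
u(0,z)=\frac{C_F}{1-z^2}. \tag{9}
$$

By (8), the map $K$ is bijective. The self-energy can therefore be cancelled order by order in the regularized theory. The question is whether the required gauge function stays finite as $\varepsilon\to0$.

To decide this, associate with any function $v(\varepsilon,z)$, holomorphic near the origin, the $\mathcal K$-linear operator

$$
\hat v\,x^j=v(\varepsilon,j\varepsilon)\,x^j .
$$

Since $\partial_\ell x=-\varepsilon$, differentiation removes the pole in (8):

$$
\partial_\ell K=\hat u . \tag{10}
$$

Next, put $w(z)=v(\varepsilon,z)e^{-zL}$. The binomial expansion of $\ell^m$ expresses $\hat v\ell^m$ as a finite difference of $w$:

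$$
\hat v\,\ell^m=\varepsilon^{-m}\sum_{j=0}^m(-1)^j\binom mj w(j\varepsilon)=(-1)^m\int_{[0,1]^m}w^{(m)}\big(\varepsilon(s_1+\dots+s_m)\big)\,d^ms . \tag{11}
$$

As $\varepsilon\to0$, the right side tends to $v(0,-\partial_L)L^m$. Hence $\hat v$ maps $\mathcal R$ into itself, and at $\varepsilon=0$ it acts as $v(0,-\partial_L)$.

Because $u(0,0)\neq0$, we may apply this to $v=1/u$. Thus **$\hat u$ is a bijection of $\mathcal R$**.

### 4.2 Construction to all orders

The one-loop self-energy vanishes in the Landau gauge for every $D$. By (7) and the injectivity of $K$, the condition $F_0=1+O(a^2)$ is therefore equivalent to $\xi^{(0)}=0$.

Let $n\ge1$, and suppose that $\xi^{(0)},\dots,\xi^{(n-1)}\in\mathcal R$ have been found such that $F_0=1+O(a^{n+1})$. Set all higher coefficients to zero. In this truncated gauge,

$$
F_0=1+a^{n+1}f+O(a^{n+2}),\qquad f\in x\mathcal M .
$$

The truncated gauge is a logarithmic gauge, so Result A applies to it. Since $Z_2$ is independent of the momentum,

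$$
\partial_\ell\ln F_0=\partial_\ell\ln F ,
$$

and the right side has coefficients in $\mathcal R$. Taking the coefficient of $a^{n+1}$ gives

$$
\partial_\ell f\in\mathcal R. \tag{12}
$$

By (7), the order $a^{n+1}$ of $F_0$ is cancelled exactly when $K\xi^{(n)}=-f$. Both sides lie in $x\mathcal M$, on which $\partial_\ell$ is injective. By (10), the unique solution is

$$
\xi^{(n)}=-\hat u^{-1}\,\partial_\ell f . \tag{13}
$$

It lies in $\mathcal R$ by (12) and section 4.1. This completes the induction.

Note that $f$ itself may contain poles. They are cancelled along with the rest of $f$, because neither $f$ nor $K\xi^{(n)}$ has a term $x^0$. With $F_0=1$, no renormalization of the fermion field is needed, and we can take $Z_2=1$.

The gauge is also unique under the weaker, four-dimensional condition of [5]. That condition requires the self-energy to vanish after subtraction at $L=0$, which means $\partial_LF=0$ at $\varepsilon=0$.

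Suppose that another logarithmic gauge satisfies this condition. Assume that, at $\varepsilon=0$, it first differs from (13) at order $a^n$, by a polynomial $p(L)\ne0$. By Result A, we may take the lower coefficients of the two gauges to agree for all $\varepsilon$. Equations (7), (9) and (10) then give, at $\varepsilon=0$,

$$
\Delta\,\partial_L\ln F=a^{n+1}C_F\,(1-\partial_L^2)^{-1}p+O(a^{n+2}). \tag{14}
$$

The operator $(1-\partial_L^2)^{-1}$ is invertible on polynomials. Hence (14) does not vanish, which is a contradiction.

> **Result B.** There is exactly one logarithmic gauge in which $F_0=1$, to all orders in $a$ and identically in $\varepsilon$. In this gauge $\Sigma=0$ and $Z_2=1$; in QED, $Z_1=1$ as well. Its limit $\varepsilon\to0$ is the only four-dimensional logarithmic gauge with $\partial_LF=0$.

The statement about $Z_1$ follows from Ward's identity.

### 4.3 Renormalization group equation with a single parameter

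The construction used the scale $\mu$, but its result does not depend on it. Let

$$
y=a_0(k^2)^{-\varepsilon}=Z_a\,a\,x ,
$$

and insert the ansatz $\xi_0=\sum_n\kappa_ny^n$ with $\kappa_n\in\mathcal K$. Then $F_0$ is a series in $y$. By (8), its coefficient of $y^{n+1}$ is a non-zero multiple of $\kappa_n$ plus terms in $\kappa_0,\dots,\kappa_{n-1}$. So the ansatz yields a solution of $F_0=1$. Since $K$ is injective, this is the bare gauge function of Result B.

The bare theory therefore has the single parameter $a_0$. Every multiplicatively renormalized Green's function $W$ consequently satisfies

$$
\big(\mu^2\partial_{\mu^2}+\beta(a)\,\partial_a+\gamma_W(a)\big)W=0,\qquad \beta(a)=-\beta_0a^2-\beta_1a^3-\dots \tag{15}
$$

The second renormalization group function, which is generated in [5] by the longitudinal invariant charge, is absent.

Define the running coupling $\bar a(k^2)$ by $\bar a\,Z_a(\bar a)=y$. The ratio $\xi/d=\xi_0/d_0$ is a series in $y$, hence a series $H(\bar a)$. At $L=0$ we have $\bar a=a$ and the ratio is finite, so $H$ has coefficients in $\mathcal O$. The full gauge field propagator thus takes the form used in [7,8]:

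$$
D_{\mu\nu}(k)=\frac{d(k^2)}{k^2}\Big[\delta_{\mu\nu}-\big(1-H(\bar a(k^2))\big)\frac{k_\mu k_\nu}{k^2}\Big]. \tag{16}
$$

In quenched QED at $\varepsilon=0$, one has $d=1$ and $\bar a=a$. Then $\xi=H(a)$ is the constant gauge of [2,4].

### 4.4 The gauge function to three loops

Here and in section 5 we set $\varepsilon=0$ and use published $\overline{\rm MS}$ results for constant gauges [17,18]. Results A, B and C do not depend on these multi-loop data.

A constant gauge parameter runs according to $\mu^2\,d\xi/d\mu^2=\xi\,\delta(a,\xi)$, where

$$
\delta=\big(\delta_0-\tfrac12C_A\xi\big)a+\big(\delta_1+O(\xi)\big)a^2+O(a^3).
$$

The coefficients are

$$
\begin{aligned}
\beta_0&=\tfrac{11}3C_A-\tfrac43N, &\qquad \beta_1&=\tfrac{34}3C_A^2-\tfrac{20}3C_AN-4C_FN,\\
\delta_0&=\tfrac{13}6C_A-\tfrac43N, & \delta_1&=\tfrac{59}8C_A^2-5C_AN-4C_FN .
\end{aligned}
$$

The fermion anomalous dimension and the dressing function at $L=0$ are

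$$
\begin{aligned}
\frac{\gamma_2}{C_F}={}&\xi a+\big(r_1+2C_A\xi+O(\xi^2)\big)a^2\\
&+\Big[\big(\tfrac{9155}{144}-\tfrac{69}8\zeta_3\big)C_A^2+\big(12\zeta_3-\tfrac{143}4\big)C_AC_F+\tfrac32C_F^2\\
&\qquad-\tfrac{287}9C_AN+3C_FN+\tfrac{20}9N^2+O(\xi)\Big]a^3+O(a^4),\\
\frac{\ln F|_{L=0}}{C_F}={}&-\xi a+\Big[\big(3\zeta_3-\tfrac{41}4\big)C_A+\tfrac58C_F+\tfrac72N+O(\xi)\Big]a^2+O(a^3),
\end{aligned}
$$

with $\zeta_3=\zeta(3)$ and

$$
r_1=\tfrac{25}4C_A-\tfrac32C_F-2N .
$$

Let $\bar\xi$ be the running gauge parameter. The renormalization group equation gives

$$
\partial_L\ln F=\hat\gamma(\bar a,\bar\xi),\qquad \hat\gamma=\gamma_2+(\beta\,\partial_a+\delta\,\xi\partial_\xi)\ln F|_{L=0}. \tag{17}
$$

Inserting the data, we obtain

$$
\frac{\hat\gamma}{C_Fa}=\xi+\big(r_1+\tfrac72C_A\xi+O(\xi^2)\big)a+\big(r_2+O(\xi)\big)a^2+O(a^3),
$$

where

$$
\begin{aligned}
r_2={}&\tfrac{19979}{144}C_A^2-\tfrac{121}3C_AC_F+\tfrac32C_F^2-\tfrac{764}9C_AN+\tfrac{14}3C_FN+\tfrac{104}9N^2\\
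&+\zeta_3\,C_A\big(12C_F+8N-\tfrac{245}8C_A\big).
\end{aligned} \tag{18}
$$

The equation $\hat\gamma=0$ has a unique formal solution $\xi_*(a)=c_1a+c_2a^2+\dots$, with

$$
c_1=-r_1,\qquad c_2=-r_2+\tfrac72C_A\,r_1 . \tag{19}
$$

In the constant gauge $\xi=\xi_*(a)$, we have $\bar\xi-\xi_*(\bar a)=c_1(\beta_0+\delta_0)a^2L+O(a^3)$. By (17), this leaves

$$
\Sigma=\tfrac12C_F\,c_1(\beta_0+\delta_0)\,a^3L^2+O(a^4)
$$

after subtraction at $L=0$. In QED the coefficient of $a^3L^2$ is $-2n_f-\frac83n_f^2$, which is the obstruction found in [5].

According to (14), this remainder is cancelled by adding a term linear in $L$ to the gauge function. The gauge of Result B is therefore

$$
\xi(k^2)=c_1a+\big[c_2-c_1(\beta_0+\delta_0)L\big]a^2+O(a^3). \tag{20}
$$

In QED, this can be written in terms of the invariant charge $q=a\,d(k^2)$, where $d=1-\frac43n_f(\frac53-L)a+O(a^2)$:

$$
a\,\xi(k^2)=\big(\tfrac32+2n_f\big)q^2+\big(-\tfrac32+2n_f-\tfrac83n_f^2\big)q^3+O(q^4).
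$$

These are the two coefficients obtained in [5]. To this order, the obstruction disappears once the coupling in that series is replaced by the invariant charge.

Finally, $\partial_L\ln d=-\delta_0\bar a+O(\bar a^2)$, and $\xi=d\,H(\bar a)$. For $\beta_0\ne0$, the leading logarithms of $\xi$ therefore sum to

$$
c_1a\,(1+\beta_0aL)^{-1-\delta_0/\beta_0}.
$$

In unquenched QED the exponent is $-2$, so $\xi^{(n)}$ has degree exactly $n-1$ in $L$ for every $n\ge1$.

### 4.5 Ghost and gluon propagators

The proof in section 4.2 used only two properties of $F_0$: multiplicative renormalizability, and a kernel of the form (8) with $u(0,0)\neq0$. For $C_A\neq0$, we now verify both properties for three further functions $X_0$.

| $X_0$ | one-loop coefficient of $\partial_L\ln X_0$ at $\varepsilon=0$ | its zero |
|---|---|---|
| $J_0$ | $\frac14C_A(\xi-3)$ | $3$ |
| $d_0$ | $\frac12C_A\xi-\delta_0$ | $2\delta_0/C_A$ |
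| $y\,d_0/\bar a$ | $\frac12C_A(\xi+3)$ | $-3$ |

The first two functions are multiplicatively renormalizable by Result A. For the third, write $\bar a=a\,x\,\eta$. The flow equation $\partial_L\bar a=-\varepsilon\bar a+\beta(\bar a)$ becomes

$$
\partial_\ell\eta=-a\,\eta^2\sum_{i\ge0}\beta_i\,(a\,x\,\eta)^i,\qquad \eta|_{\ell=0}=1 .
$$

Iteration shows that $\eta$ has coefficients in $\mathcal R$. Thus $y\,d_0/\bar a=Z_aZ_3\,d/\eta$ is a constant times a finite series. In addition, $y/\bar a=Z_a(\bar a)$ is a gauge independent series in $y$ with constant term $1$. The coefficients of $X_0-1$ therefore lie in $x\mathcal M$ in all three cases.

The coefficient of $a$ in $X_0$ has the form $-x\,\varphi(\varepsilon,\xi^{(0)})/\varepsilon$. Here $\varphi$ is a polynomial in $\xi^{(0)}$ with coefficients in $\mathcal O$, and $\varphi(0,\xi)$ is the entry in the table. By the implicit function theorem, $\varphi$ has exactly one zero $\xi^{(0)}\in\mathcal O$.

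For $n\ge1$, equation (7) holds with $K$ given by the one-loop graphs linearized about this zero. These are one-loop two-point integrals in which one line carries an extra factor $(k^2)^{-z}$. They are infrared convergent for small $\varepsilon$ and $z$.

At large loop momentum, subtract from the integrand its Taylor polynomial in the external momentum. The remainder integrates to a holomorphic function. The subtracted terms are pure powers, and near the origin they produce only a simple pole at $\varepsilon+z=0$.

Hence $K$ has the form (8) with some holomorphic $u$. Setting $z=0$ identifies $u(0,0)$ with the slope in $\xi$ of the entry in the table, which is not zero. The induction of section 4.2 now applies without change.

Once $X_0=1$, the renormalization constant of $X_0$ is finite. It can be set to one by a finite rescaling of the field, which keeps $\xi$ in the class (4). For the third function this gives $Z_aZ_3=1$, so the fermion vertex constant $Z_1=Z_2(Z_aZ_3)^{1/2}$ equals $Z_2$.

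> **Result C.** For a compact simple gauge group, each of the conditions $J_0=1$, $d_0=1$ and $y\,d_0=\bar a$ is satisfied by exactly one logarithmic gauge. They give $\tilde Z_3=1$, $Z_3=1$ and $Z_1=Z_2$, respectively. In the last gauge, $a\,d(k^2)$ equals the running $\overline{\rm MS}$ coupling at $\varepsilon=0$.

The zeros in the table are known one-loop values. The first is the Fried–Yennie gauge [19], and the role of $\xi=-3$ is discussed in [20]. Result C extends their one-loop properties to all orders.

## 5 Momentum independent gauge parameters

We finally ask when a constant gauge $\xi(a)$ satisfies $\partial_LF=0$. By (17), this requires $\bar\xi=\xi_*(\bar a)$ for all $L$. The curve $\xi_*$ must therefore be invariant under the renormalization group flow:

$$
\beta(a)\,\xi_*'(a)=\xi_*(a)\,\delta\big(a,\xi_*(a)\big). \tag{21}
$$

Conversely, (21) is sufficient. If $c_s$ is the first non-zero coefficient of $\xi_*$, the order $a^{s+1}$ of (21) gives

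$$
s\,\beta_0+\delta_0=0 . \tag{22}
$$

In QED, $c_1=\frac32+2n_f$ is positive, and (22) forces $n_f=0$. For $n_f=0$, both sides of (21) vanish. This recovers the conclusion of [5].

For a simple group, (22) has solutions, so the three-loop obstruction is not sufficient. We normalize $C_A=1$, which makes $C_F$ and $N$ rational. We also use the irrationality of $\zeta_3$ [21].

**The case $r_1\ne0$.** Here $s=1$, and (22) gives $N=\frac{35}{16}$ and $\beta_0=-\delta_0=\frac34$. The order $a^3$ of (21) reads

$$
-\beta_0\,c_2=c_1\big(\beta_1+\delta_1-\tfrac12c_1\big). \tag{23}
$$

The right side is rational, so the coefficient of $\zeta_3$ in (18) must vanish. This gives $C_F=\frac{35}{32}$, and then

$$
c_1=-\tfrac{15}{64},\qquad r_2=-\tfrac{46717}{2048},\qquad c_2=\tfrac{48397}{2048},\qquad \beta_1+\delta_1=-\tfrac{1661}{64}.
$$

The left side of (23) is negative and the right side is positive. This case is excluded.

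**The case $r_1=0$.** Now $N=\frac{25}8-\frac34C_F$ and $c_2=-r_2$. The coefficient of $\zeta_3$ in $r_2$ is $6C_F-\frac{45}8$. It vanishes only for $C_F=\frac{15}{16}$, where $r_2=-\frac{12783}{512}$. Hence $c_2\ne0$ in either event, and $s=2$. Equation (22) then gives

$$
N=\tfrac{19}8\,C_A,\qquad C_F=C_A . \tag{24}
$$

For adjoint fermions, (24) would require $n_f=19/8$, which is not an integer.

It remains to check that no other irreducible representation has $C_F=C_A$. Normalize the long roots to squared length two. The Casimir invariant of a highest weight obeys

$$
C(\lambda+\lambda')=C(\lambda)+C(\lambda')+(\lambda,\lambda'),
$$

and $(\lambda,\lambda')>0$ for non-zero dominant weights. Denote the fundamental weights by $\omega_k$ and use their standard Casimir values [22].

- For $SU(n)$, $C_A=n$ and $C(\omega_k)=k(n-k)(n+1)/2n$. Equality would require $n+1$ to divide $2$. Moreover $C(\omega_i)\ge(n^2-1)/2n$ and $(\omega_i,\omega_j)\ge1/n$. Hence $C(\omega_i+\omega_j)\ge n$, with equality only for the adjoint weight.
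- For $Sp(2n)$, $C_A=n+1$ and $C(\omega_k)=k(2n+2-k)/4$. Equality would require $2n=k+4/(k-2)$, which has no solution with $1\le k\le n$. Since $(\omega_i,\omega_j)\ge\frac12$, we have $C(\omega_i+\omega_j)\ge n+1$, with equality only for the adjoint weight $2\omega_1$.
- For $SO(n)$ with $n\ge7$, $C_A=n-2$. The fundamental representations have the values $k(n-k)/2$ and $n(n-1)/16$. Only the adjoint, $k=2$, gives $C_A$, and all the values exceed $C_A/2$.
- For $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$, the smallest representation has $C/C_A=\frac12,\frac23,\frac{13}{18},\frac{19}{24}$ and $1$, respectively. For $E_8$ it is the adjoint. All further non-adjoint fundamental representations have $C>C_A$.

In the last two cases, every sum of two fundamental weights has $C>C_A$. In all cases, adding more fundamental weights increases $C$. Thus (24) is never realized.

> **Result D.** Let the gauge group be $U(1)$ or compact and simple, with $n_f\ge0$ flavours in a non-trivial irreducible representation. A constant gauge with vanishing renormalized fermion self-energy exists if and only if the theory is quenched QED.

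## 6 Conclusion

The obstruction to a finite fermion self-energy found in [5] arises because the gauge parameter and the coupling run differently. It disappears when the longitudinal propagator is tied to the running coupling as in (16). The resulting gauge is unique and renormalizable, and it cancels the self-energy to all orders in QED and in Yang–Mills theory with any simple group. The same construction removes the renormalization of the ghost or gluon field, or restores $Z_1=Z_2$ in QCD.

The gauge fixing term is non-local, although all counterterms are local. Outside quenched QED, Result D shows that this non-locality is necessary within the class (4).

All statements concern formal power series in massless theories. The summability of the series $H$ remains open, as does an all-order gauge with trivial wave function at all momenta for massive fermions.
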